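\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\SS{\mathbb S}
\def\T{\mathcal T}
\def\e{\varepsilon}

\begin{document}
\title[Multiple ergodic averages and Fuchsian groups]{Multifractal analysis of multiple ergodic averages and Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level sets of the multiple ergodic averages
$$\frac1{(2r+1)^d}\sum_{v\in\Z^d,\ |v|\le r}\Phi(T^vx,T^{M_2v}x,\cdots,T^{M_\ell v}x)$$
on the full shift over $\Z^d$. The $M_i$ are non-singular integer matrices which need not commute. For $d=2$ we determine exactly when the multifractal formalism is valid. The Hausdorff spectrum of every continuous $\Phi$ is the Legendre transform of a non-linear pressure if and only if the $M_i$ generate a discrete or a solvable subgroup of $\mathrm{PGL}_2(\R)$. In all other cases, the spectrum of some locally constant $\Phi$ jumps from nearly $1$ to nearly $0$ inside its domain. For potentials which read only the central coordinate of each argument, the formalism always holds when $d\le2$, and it can fail for every $d\ge3$. The proofs rest on amenable actions and on local spectral gap.
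\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a continuous action of $\Z^d$ on a compact metric space. A \emph{multiple ergodic average} observes an orbit at several times which depend linearly on the index of summation:
\begin{equation}\label{MEA}
\frac1{\#B_r}\sum_{v\in B_r}\Phi(T^{M_1v}x,\cdots,T^{M_\ell v}x).
\end{equation}
Here $B_r=\{v\in\Z^d:|v|\le r\}$, $|\cdot|$ is the maximum norm, and $M_1=I,M_2,\cdots,M_\ell$ are non-singular integer matrices. For $d=1$ such averages come from Furstenberg's proof of Szemer\'edi's theorem \cite{Fu}.

Their multifractal analysis was proposed by Fan, Liao and Ma \cite{FLM}. Building on Kenyon, Peres and Solomyak \cite{KPS}, Fan, Schmeling and Wu \cite{FSW} treated the averages of $\varphi(x_k,x_{qk},\cdots,x_{q^{\ell-1}k})$ on the full shift (see also \cite{PS} and the survey \cite{Fan}). They found that the spectrum is the Legendre transform of a pressure, although the level sets are not invariant. Related fractals are studied in \cite{PSSS,BHLin,AM}, and Ban, Hu and Lai \cite{BHL1,BHL2} obtained large deviation and dimension formulas for diagonal matrices when $d\ge2$.

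In the present paper we ask how far the formalism of \cite{FSW} extends. We allow arbitrary continuous potentials and non-commuting matrices, and we find that the formalism has a sharp limit, which is of group theoretic nature.

Let $S=\{0,\cdots,m-1\}$ with $m\ge2$, let $\Sigma=S^{\Z^d}$, and let $(T^vx)_u=x_{u+v}$. Enumerate the sites of $\Z^d$ as $v_1,v_2,\cdots$ by non-decreasing norm, and write $k(v)$ for the index of $v$. This identifies $\Sigma$ with the symbolic space $S^{\mathbb N^*}$. We give it the usual metric, for which cylinders of length $n$ have diameter $m^{-n}$.

A \emph{potential} is a continuous map $\Phi:\Sigma^\ell\to\R^p$, with $p\ge1$. Put
$$\Phi_v(x)=\Phi(T^{M_1v}x,\cdots,T^{M_\ell v}x),\qquad A_n\Phi(x)=\frac1n\sum_{k=1}^n\Phi_{v_k}(x).$$
The averages $A_n\Phi$ and (\ref{MEA}) have the same limits. We study
$$E(\alpha)=\Big\{x\in\Sigma:\lim_{n\to\infty}A_n\Phi(x)=\alpha\Big\},\qquad L_\Phi=\{\alpha:E(\alpha)\ne\emptyset\}.$$
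We call $\Phi$ \emph{central} if $\Phi_v(x)=\varphi(x_{M_1v},\cdots,x_{M_\ell v})$ for some $\varphi:S^\ell\to\R^p$. The potentials of \cite{FSW} are of this kind.

For a positive function $\psi$ on $S^k$, define a function on $S^{k-1}$ by
$$\mathcal N_k\psi(a)=\Big(\sum_{j\in S}\psi(a,j)^k\Big)^{1/k}.$$
For $t\in\R^p$ and $a\in S^N$, put
$$\psi_{N,t}(a)=\exp\sum_{k=1}^N\frac1k\langle t,\Phi_{v_k}(a00\cdots)\rangle,\qquad Z_N(t)=\mathcal N_1\mathcal N_2\cdots\mathcal N_N\psi_{N,t}.$$
The pressure function, when the limit exists, and its Legendre transform are
$$P(t)=\lim_{N\to\infty}\frac{\log Z_N(t)}{\log N},\qquad P^*(\alpha)=\inf_{t\in\R^p}\big(P(t)-\langle t,\alpha\rangle\big).$$
We say that \emph{the multifractal formalism holds for $\Phi$} if $P$ exists on $\R^p$, $L_\Phi=\{P^*>-\infty\}$, and
$$\dim_HE(\alpha)=\frac{P^*(\alpha)}{\log m}\qquad(\alpha\in L_\Phi).$$

Let $\Gamma$ be the subgroup of $\mathrm{GL}_d(\Q)$ generated by the $M_i$, and let $\mathrm P\Gamma$ be its image in $\mathrm{PGL}_d(\R)$. Here is our main result.

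\begin{theorem}\label{main}
Let $d=2$. The following are equivalent.

{\rm(i)} The group $\mathrm P\Gamma$ is discrete or solvable.

{\rm(ii)} The multifractal formalism holds for every potential.

{\rm(iii)} For every locally constant real potential, $\alpha\mapsto\dim_HE(\alpha)$ is continuous on $L_\Phi$.

{\rm(iv)} For every potential, $L_\Phi$ is convex.
\end{theorem}

For instance, take $M_2=\left(\begin{smallmatrix}b&a\\0&b\end{smallmatrix}\right)$ and $M_3=\left(\begin{smallmatrix}b&0\\a&b\end{smallmatrix}\right)$ with integers $a,b\ge1$. Then the formalism holds for all potentials exactly when $a\ge2b$ or $a=b$.

For central potentials the answer is different. So the restriction to one coordinate is not only a technical convenience.

\begin{theorem}\label{central}
If $d\le2$, the multifractal formalism holds for every central potential, whatever the matrices. If $d\ge3$, there are matrices in $\mathrm{GL}_d(\Z)$ and a real central potential whose spectrum is not concave.
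\end{theorem}

Theorem \ref{main} comes from two results which are valid in higher dimensions too.

\begin{theorem}\label{general}
{\rm(1)} If $\mathrm P\Gamma$ acts amenably on the projective space $\P^{d-1}(\R)$ with its Lebesgue measure class, then the multifractal formalism holds for every potential.

{\rm(2)} Suppose that $d\ge2$ and that $\Gamma\cap\mathrm{SL}_d(\R)$ is dense in $\mathrm{SL}_d(\R)$. Then for every $\e>0$ there is a locally constant real potential such that $L_\Phi\supset[-\eta,1]$ for some $\eta>0$, and
$$\dim_HE(0)\ge1-\e,\qquad\dim_HE(\alpha)\le\e\quad(0<\alpha\le1).$$
\end{theorem}

Discontinuous spectra are known for $V$-statistics \cite{FSWV}, where every coordinate interacts with all the others. In (2), each coordinate enters a bounded number of terms.

Let us explain the mechanism. The method of \cite{FLM,KPS,FSW} rests on a partition of the sites into independent chains. Here no such partition exists in general. Instead we record a site $v$ by its direction and its residue classes, and we let the affine maps $v\mapsto M_iv+u$ act on these data. When this action is amenable, the Connes--Feldman--Weiss theorem cuts $\Z^d$ into finite, almost independent tiles whose statistics are the same at all scales. This can happen even if $\Gamma$ is free.

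When $\Gamma$ is dense, the translations $u$ absorb the rounding errors between $\Z^d$ and $\R^d$. The local spectral gap of Boutonnet, Ioana and Salehi Golsefidy \cite{BIS} then prevents two phases from coexisting in one configuration. A central potential uses no translations. It therefore keeps the $q$-adic directions of $v$ at the primes $q$, and for $d=2$ these restore amenability.

Several ingredients have known origins. Telescopic measures and non-linear recursions come from \cite{KPS,FSW,PSSS}, and decoupling by the removal of few sites appears in \cite{BHLin}. The passage from a hyperfinite limit to finite graphs is in the spirit of Schramm \cite{Sch}, and the discretization of a spectral gap is in the spirit of Bourgain and Yehudayoff \cite{BY}. The non-amenability of the actions of dense subgroups of $\mathrm{PSL}_2(\R)$ goes back to Carri\`ere and Ghys \cite{CG}.

The plan is the following. Section 2 gives a variational formula for the pressure. Section 3 constructs the tilings, and Section 4 the telescopic product measures. The spectrum is computed in Section 5, and discontinuous spectra are produced in Section 6. Theorems \ref{main} and \ref{central} are proved in Section 7. The last two sections contain examples and problems.

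\section{The pressure function}

Let $G$ be a group of invertible affine maps of $\Q^d$. The linear part of $g\in G$ is denoted by $\gamma_g$. A \emph{window} is a finite set $K\subset G$ which contains the identity and whose elements map $\Z^d$ into itself. A potential is \emph{local}, with window $K$, if
$$\Phi_v(x)=\phi\big((x_{gv})_{g\in K}\big)$$
for some $\phi:S^K\to\R^p$. A uniform limit of local potentials is a \emph{$G$-potential}. Every potential is a $G$-potential for $G=\Q^d\rtimes\Gamma$, and every central potential is a $\Gamma$-potential.

Densities of sets of sites refer to the enumeration $(v_k)$. We shall often use
\begin{equation}\label{index}
k(v)=(2|v|)^d+O(|v|^{d-1})\qquad(v\ne0).
\end{equation}
For a probability measure $\mu$ on $\Sigma$, let $H_n(\mu)$ be the Shannon entropy of $(x_{v_1},\cdots,x_{v_n})$, and let $h_k(\mu)=H_k(\mu)-H_{k-1}(\mu)\in[0,\log m]$. For fixed $t$, put
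$$\Lambda_N(\mu)=\sum_{k=1}^N\frac1k\Big(h_k(\mu)+\int\langle t,\Phi_{v_k}\rangle\,d\mu\Big).$$

\begin{lemma}\label{var}
We have $\log Z_N(t)=\sup_\mu\Lambda_N(\mu)+o(\log N)$.
\end{lemma}

\begin{proof}
For every probability vector $(p_j)_{j\in S}$,
$$-\frac1k\sum_jp_j\log p_j+\sum_jp_j\log\psi(a,j)\le\log\mathcal N_k\psi(a),$$
with equality when $p_j$ is proportional to $\psi(a,j)^k$. Apply this to the conditional law of $x_{v_k}$ given the earlier coordinates, for $k=N,\cdots,1$. We get
$$\log Z_N(t)=\max_\mu\Big(\sum_{k\le N}\frac{h_k(\mu)}k+\int\log\psi_{N,t}\,d\mu\Big).$$
If $\Phi$ is local, then by (\ref{index}) the function $\Phi_{v_k}$ involves only sites of index at most $Ck$. So the padding by zeros affects only the terms with $k>N/C$, whose weights $1/k$ have bounded sum. The general case follows by uniform approximation.
\end{proof}

Let $\Delta$ be the set of $(\alpha,h)\in\R^p\times[0,\infty)$ such that, for every $\e>0$, some probability measure $\mu$ satisfies
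$$\limsup_{n\to\infty}\Big|\int A_n\Phi\,d\mu-\alpha\Big|\le\e,\qquad\liminf_{n\to\infty}\frac{H_n(\mu)}n\ge h-\e.$$
This set is compact. It is convex because entropy is concave, and it is non-empty because $A_n\Phi$ converges at constant configurations.

\begin{lemma}\label{easy}
{\rm(1)} If $\alpha\in L_\Phi$, then $(\alpha,\log m\cdot\dim_HE(\alpha))\in\Delta$.

{\rm(2)} If $(\alpha,h)\in\Delta$, then $\liminf_N\log Z_N(t)/\log N\ge h+\langle t,\alpha\rangle$.
\end{lemma}

\begin{proof}
(1) Let $0<s<\dim_HE(\alpha)$. By Frostman's lemma, the Borel set $E(\alpha)$ carries a probability measure $\mu$ which gives mass $O(m^{-sn})$ to cylinders of length $n$. Then $H_n(\mu)\ge sn\log m-O(1)$ and $\int A_n\Phi\,d\mu\to\alpha$. If the dimension is zero, take a Dirac mass.

(2) This follows from Lemma \ref{var} by partial summation.
\end{proof}

The two lemmas hold for all matrices. The converses of the two assertions of Lemma \ref{easy} will require tilings.

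\section{Amenability and tilings of $\Z^d$}

\subsection{The space of directions and residues}
Let $\widehat\Z$ be the profinite completion of $\Z$, let $\mathbb A=\Q\otimes\widehat\Z$ be the ring of finite adeles, and let $\SS=\{\xi\in\R^d:|\xi|=1\}$. Put
$$Y=\SS\times\mathbb A^d,\qquad Y_0=\SS\times\widehat\Z^d.$$
The set $Y_0$ is compact and open in $Y$. Let $\lambda$ be the product of the surface measure and the Haar measure, normalized by $\lambda(Y_0)=1$.

The group $G$ acts on $Y$ by the non-singular homeomorphisms
$$g(\xi,z)=\big(\gamma_g\xi/|\gamma_g\xi|,\ gz\big).$$
The action is free almost everywhere, because the fixed points in $\Q_2^d$ of a non-trivial affine map form a null set. For $v\in\Q^d\setminus\{0\}$ put $\pi(v)=(v/|v|,v)\in Y$. We shall use three elementary facts.
\begin{itemize}
\item $\pi(v)\in Y_0$ if and only if $v\in\Z^d$.
\item The sequence $\pi(v_k)$ is equidistributed in $(Y_0,\lambda)$.
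\item For fixed $g$ and large $|v|$, the points $\pi(gv)$ and $g\pi(v)$ have the same second component, and their first components differ by $O(1/|v|)$.
\end{itemize}

We say that $G$ has \emph{property} (H) if its orbit equivalence relation on $(Y,\lambda)$ is hyperfinite. This means that, outside a null set, it is an increasing union of Borel equivalence relations with finite classes.

We recall the following facts on Zimmer's amenability, for non-singular actions of countable groups on standard measure spaces.
\begin{itemize}
\item[(A1)] An action is amenable if and only if its orbit relation is amenable and almost all stabilizers are amenable. Actions of amenable groups are amenable, and so are extensions of amenable actions \cite{AEG,AR}.
\item[(A2)] A discrete subgroup of a locally compact second countable group $L$ acts amenably on $L/H$, for every closed amenable subgroup $H$ \cite[\S4.3]{Z}.
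\item[(A3)] An amenable orbit relation is hyperfinite \cite{CFW}.
\end{itemize}

\begin{lemma}\label{H}
{\rm(1)} If $\mathrm P\Gamma$ acts amenably on $\P^{d-1}(\R)$, then $\Q^d\rtimes\Gamma$ has property {\rm(H)}.

{\rm(2)} If $d=2$, then $\Gamma$ has property {\rm(H)}.
\end{lemma}

\begin{proof}
(1) Let $G=\Q^d\rtimes\Gamma$ act on $\P^{d-1}(\R)$ through $\mathrm P\Gamma$. The orbit relation is amenable by hypothesis. A non-scalar matrix fixes only a null set of lines. So almost every stabilizer consists of maps with scalar linear part, and is solvable. By (A1), this action of $G$ is amenable, and so is its extension $Y$. Now apply (A3).

(2) Let $D=\prod_i|\det M_i|$. Then $\Gamma\subset\mathrm{GL}_2(\Z[1/D])$, so $\Gamma$ is discrete in
$$L=\mathrm{GL}_2(\R)\times\prod_{q\mid D}\mathrm{GL}_2(\Q_q),$$
the product being over primes. The group $L$ acts transitively, with solvable stabilizers, on $\P^1(\R)\times\prod_{q\mid D}\P^1(\Q_q)$. By (A2), the action of $\Gamma$ on this space is amenable. Sending $(\xi,z)$ to the lines spanned by $\xi$ and by the components $z_q$ makes $Y$ an extension of it. We conclude by (A1) and (A3).
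\end{proof}

\subsection{Tilings}
In the rest of this section, and in Sections 4 and 5, we assume that $G$ has property (H).

\begin{proposition}\label{castle}
Let $K$ be a window and $\e>0$. There are finitely many finite sets $F_i\subset G$ containing the identity, sets $W_i\subset Y_0$, and $r_0>0$ with the following properties. Put
$$R_i=\{v\in\Z^d:|v|\ge r_0,\ \pi(v)\in W_i\}.$$

{\rm(1)} Each $W_i$ is a finite union of products of a Jordan measurable subset of $\SS$ and a residue class.

{\rm(2)} The points $gv$, with $g\in F_i$ and $v\in R_i$, lie in $\Z^d$. They are distinct for distinct triples $(i,g,v)$.

{\rm(3)} Those among them for which $Kg\subset F_i$ form a set of lower density at least $1-\e$.
\end{proposition}

We call the sets $F_iv$ \emph{tiles}, and the points in (3) \emph{inner sites}. By (\ref{index}), the ratio of the indices of two sites in the same tile is bounded.

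\begin{proof}
We have $KY_0\subset Y_0$. By (H), the orbit relation restricted to $Y_0$ has a Borel subrelation with finite classes $[y]$ such that $Ky\subset[y]$ on a set of measure greater than $1-\e$.

Choose a Borel transversal of this subrelation, and split it according to the finite set $\{g:gy\in[y]\}$. We get countably many Borel sets $C_i$ and finite sets $F_i$ such that the sets $gC_i$, $g\in F_i$, partition $Y_0$ modulo a null set. Since the action is free,
\begin{equation}\label{mass}
\lambda\Big(\bigcup_i\ \bigcup_{g:\,Kg\subset F_i}gC_i\Big)>1-\e.
\end{equation}
We keep finitely many $i$ and replace each $C_i$ by a compact subset, so that (\ref{mass}) still holds and the $gC_i$ are disjoint compact subsets of $Y_0$. Then we choose compact neighbourhoods $W_i$ of $C_i$, of the form (1), so small that the $gW_i$ are still disjoint and contained in $Y_0$.

These compact sets are at positive distance from each other, and $\pi(gv)$ is close to $g\pi(v)$. This gives (2) for $r_0$ large.

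Let $O_i$ be an open neighbourhood of $C_i$ whose closure is interior to $W_i$. If $u\in\Z^d$ is large and $\pi(u)\in gO_i$, then $\pi(g^{-1}u)\in W_i$, so that $g^{-1}u\in R_i$. Thus (3) follows from (\ref{mass}) and equidistribution.
\end{proof}

For a partition $\T$ of $\Z^d$, let $\T(v)$ be the element which contains $v$.

\begin{lemma}\label{folner}
Let $K_1\subset K_2\subset\cdots$ be windows. There is a partition $\T$ of $\Z^d$ into finite sets such that:

{\rm(1)} for each $i$, we have $K_iv\subset\T(v)$ on a set of density one;

{\rm(2)} for large $k$, the set $\T(v_k)$ has at most $\log k$ sites, all of index at least $k/\log k$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{castle} with $K_j$ and $2^{-j}$, and complete the tiles by singletons to a partition $\T_j$. Let $c_j$ bound the sizes of its tiles and the ratios of indices within a tile. Call $v$ \emph{$j$-good} if $K_jv\subset\T_j(v)$.

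Choose integers $N_j\ge\exp(c_{j+1})$, with $N_j\ge jc_{j-1}N_{j-1}$ for $j\ge2$, such that the following holds. For $n\ge N_j$ and $i\le j+1$, at most $2^{1-i}n$ of the first $n$ sites are not $i$-good.

Let $D_0=\emptyset$, and let $D_j$ be the union of the tiles of $\T_j$ which meet the first $N_j$ sites. Then $D_{j-1}\subset D_j$. Let $\T$ consist of the non-empty sets $\tau\setminus D_{j-1}$, where $j\ge1$, $\tau\in\T_j$ and $\tau\subset D_j$. Sites outside $D_{j-1}$ have index greater than $\exp(c_j)$ when $j\ge2$. This gives (2).

Suppose that $v\in D_j\setminus D_{j-1}$ is $(j-1)$-good and $j$-good. Then $K_{j-1}v$ lies in $\T_j(v)$. It also lies in $\T_{j-1}(v)$, which is disjoint from $D_{j-1}$. Hence $K_{j-1}v\subset\T(v)$.

For $N_j<n\le N_{j+1}$, the first $n$ sites lie in $D_{j+1}$, and at most $n/j$ of them lie in $D_{j-1}$. So all but $n/j+O(2^{-j}n)$ of them satisfy $K_{j-1}v\subset\T(v)$. This proves (1).
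\end{proof}

\section{Telescopic product measures and LLN}

By a \emph{telescopic product measure} we mean a product measure on $\Sigma=\prod_{\tau\in\T}S^\tau$, where $\T$ is as in Lemma \ref{folner}. The tiles replace the chains $\{iq^j\}_{j\ge0}$ of \cite{KPS,FSW}.

\begin{proposition}\label{LLN}
Let $\Phi$ be a $G$-potential and $(\alpha,h)\in\Delta$. There is a telescopic product measure $\P$ such that, for $\P$-a.e. $x$,
$$\lim_{n\to\infty}A_n\Phi(x)=\alpha,\qquad\liminf_{n\to\infty}-\frac1n\log\P([x_{v_1}\cdots x_{v_n}])\ge h.$$
Consequently $\alpha\in L_\Phi$ and $\dim_HE(\alpha)\ge h/\log m$.
\end{proposition}

\begin{proof}
Let $\Phi^i\to\Phi$ be local potentials with increasing windows $K_i$, and let $\T$ be given by Lemma \ref{folner}.

\emph{Construction.} Choose measures $\mu_j$ and integers $n_j\ge3$, with $n_{j+1}\ge n_j^2$, such that
\begin{equation}\label{muj}
\Big|\int A_n\Phi\,d\mu_j-\alpha\Big|\le\frac1j,\qquad\frac{H_n(\mu_j)}n\ge h-\frac1j\qquad(n\ge n_j).
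\end{equation}
Put $\mu_0=\mu_1$. We define probability vectors $\omega(n)=(\omega_j(n))_{j\ge0}$. For $n\le n_1$, $\omega(n)$ is the unit mass at $0$. On $[n_j,n_{j+1}]$ it passes from the unit mass at $j-1$ to the unit mass at $j$, linearly in $\log n$. Its derivative with respect to $\log n$ has $\ell^1$-norm at most $4/\log n$.

Let $k^*$ be the least index in the tile $\T(v_k)$. We give this tile the marginal law of $\sum_j\omega_j(k^*)\mu_j$, and we let $\P$ be the product of these laws.

If $n$ is large and $n/\log n\le k\le n$, then $n/\log^2n\le k^*\le n$. Hence $\|\omega(k^*)-\omega(n)\|_1=O(\log\log n/\log n)$. So for every bounded array $(a_{j,k})$,
\begin{equation}\label{slow}
\sum_{k\le n}\sum_j\omega_j(k^*)a_{j,k}=\sum_j\omega_j(n)\sum_{k\le n}a_{j,k}+o(n).
\end{equation}

\emph{The averages.} Fix $i$. Let $X_n$ be the sum of $\Phi^i_{v_k}$ over those $k\le n$ for which $K_iv_k\subset\T(v_k)$. Then $X_n=nA_n\Phi^i+o(n)$ uniformly. Each term depends on a single tile, and its expectation is $\sum_j\omega_j(k^*)\int\Phi^i_{v_k}d\mu_j$. By (\ref{muj}) and (\ref{slow}),
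$$\limsup_{n\to\infty}|\mathbb EX_n/n-\alpha|\le\|\Phi-\Phi^i\|_\infty.$$

The tiles are independent, and each contains $O(\log n)$ of the first $n$ sites. So $X_n$ has variance $O(n\log n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, $X_n-\mathbb EX_n=o(n)$ almost surely along the squares. Since the increments are bounded, this holds along all integers. Letting $i\to\infty$, we get $A_n\Phi\to\alpha$ almost surely.

\emph{The local dimension.} Entropy is concave, and it decreases under conditioning. Applying this in each tile, and then using (\ref{slow}) and (\ref{muj}), we get
$$H_n(\P)\ge\sum_{k\le n}\sum_j\omega_j(k^*)h_k(\mu_j)\ge hn-o(n).$$
The variable $I_n=-\log\P([x_{v_1}\cdots x_{v_n}])$ has expectation $H_n(\P)$, and it is a sum of independent non-negative contributions of the tiles. Suppose a tile has $s\ge1$ sites among the first $n$. Its contribution exceeds $s\log m+u$ with probability at most $e^{-u}$, so its second moment is $O(s^2)$.

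Thus $I_n$ has variance $O(n\log n)$, and $\liminf I_n/n\ge h$ almost surely along the squares. As $I_n$ is non-decreasing, this holds along all integers. The last assertion is Billingsley's lemma.
\end{proof}

\section{Proof of Theorem \ref{general} (1): computation of $\dim_HE(\alpha)$}

The pressure is an average over scales, whereas $\Delta$ imposes the same condition at every scale. The tiling of Proposition \ref{castle} looks the same at all scales, and this allows us to compare the two.

\begin{proposition}\label{pressure}
For every $G$-potential the pressure exists, and
$$P(t)=\max_{(\alpha,h)\in\Delta}\big(h+\langle t,\alpha\rangle\big).$$
\end{proposition}

\begin{proof}
By Lemma \ref{easy}, only the upper bound is needed. Fix $t$ and $0<\e<1$. Below, $C$ depends only on $m,p,t$ and $\|\Phi\|_\infty$.

Choose a local potential $\Phi'$, with window $K$, such that $\|\Phi-\Phi'\|_\infty\le\e$, and apply Proposition \ref{castle}. If $Kg\subset F_i$, there is a function $\phi_{i,g}$ on $S^{F_i}$ such that
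$$\Phi'_{gv}(x)=\phi_{i,g}\big((x_{fv})_{f\in F_i}\big)\qquad(v\in R_i).$$
For the other $g\in F_i$, put $\phi_{i,g}=0$.

\emph{Reduction to one tile.} For a law $\nu$ on $S^{F_i}$ and $F\subset F_i$, let $H_\nu(F)$ be the entropy of the coordinates in $F$. For positive weights $w=(w_g)_{g\in F_i}$, define
$$\Psi_i(w,\nu)=\int_0^\infty H_\nu(\{g:w_g>s\})\,ds+\sum_{g\in F_i}w_g\int\langle t,\phi_{i,g}\rangle\,d\nu.$$
This function is homogeneous of degree one in $w$. It is Lipschitz in $w$, uniformly in $\nu$, because one more coordinate changes an entropy by at most $\log m$.

Take $v\in R_i$ and $w_g=1/k(gv)$. By the chain rule, the first term of $\Psi_i$ is then the sum over $g$ of $w_g$ times the entropy of the site $gv$, conditioned on the earlier sites of its tile. For $\xi\in\SS$ put $w^\xi_g=|\gamma_g\xi|^{-d}$. By (\ref{index}), as $|v|\to\infty$,
$$\Psi_i(w,\nu)=\frac{\Psi_i(w^{v/|v|},\nu)+o(1)}{k(v)}.$$

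The sum of $1/k$ over the non-inner sites $v_k$ with $k\le N$ is at most $(\e+o(1))\log N$. The tiles with indices on both sides of $N$ have total weight $O(1)$. Since conditioning decreases entropy, we obtain, uniformly in $\mu$,
\begin{equation}\label{split}
\Lambda_N(\mu)\le\sum_i\sum_{v\in R_i,\ k(v)\le N}\frac{\Psi_i(w^{v/|v|},\mu_v)}{k(v)}+(C\e+o(1))\log N,
\end{equation}
where $\mu_v$ is the marginal of $\mu$ on $F_iv$. If the tiles are independent under $\mu$ and all other coordinates are zero, the opposite inequality holds too, with the error term subtracted.

\emph{The optimal product measure.} By uniform continuity, $\SS$ has a finite partition into Jordan measurable cells on each of which a single law $\nu_i(\xi)$ satisfies
$$\Psi_i(w^\xi,\nu_i(\xi))\ge\sup_\nu\Psi_i(w^\xi,\nu)-\e.$$
Let $\mu^*$ make the tiles $F_iv$ independent with laws $\nu_i(v/|v|)$, and put zeros elsewhere. The sets $R_i$ are disjoint. So (\ref{split}) and its opposite give
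\begin{equation}\label{opt}
\sup_\mu\Lambda_N(\mu)\le\Lambda_N(\mu^*)+(C\e+o(1))\log N.
\end{equation}

\emph{Convergence at all scales.} We have
$$H_n(\mu^*)=\sum_i\sum_{v\in R_i}H_{\nu_i(v/|v|)}\big(\{g\in F_i:k(gv)\le n\}\big).$$
Put $r=n^{1/d}/2$. Except for $O(r^{d-1})$ points $v$, the condition $k(gv)\le n$ is equivalent to $|\gamma_gv|\le r$. Up to $o(n)$, the sum is therefore a fixed finite linear combination of numbers $\#(rJ\cap Q)$. Here $J\subset\R^d$ is bounded and Jordan measurable, and $Q$ is a residue class in $\Z^d$. Hence $H_n(\mu^*)/n$ has a limit $h_\e$. For the same reason,
$$\frac1n\sum_i\sum_{g\in F_i}\ \sum_{v\in R_i,\ k(gv)\le n}\int\phi_{i,g}\,d\nu_i(v/|v|)$$
has a limit $\alpha_\e$. It follows that $\limsup_n|\int A_n\Phi\,d\mu^*-\alpha_\e|\le C\e$. By partial summation, (\ref{opt}) and Lemma \ref{var},
$$\limsup_{N\to\infty}\frac{\log Z_N(t)}{\log N}\le h_\e+\langle t,\alpha_\e\rangle+C\e.$$
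Every accumulation point of $(\alpha_\e,h_\e)$ as $\e\to0$ belongs to $\Delta$. This finishes the proof.
\end{proof}

\begin{theorem}\label{formalism}
If $G$ has property {\rm(H)}, then the multifractal formalism holds for every $G$-potential. Moreover, each non-empty $E(\alpha)$ carries a telescopic product measure of Hausdorff dimension $\dim_HE(\alpha)$.
\end{theorem}

\begin{proof}
Put $f(\alpha)=\max\{h:(\alpha,h)\in\Delta\}$, with $\max\emptyset=-\infty$. By Lemma \ref{easy} and Proposition \ref{LLN}, we have $L_\Phi=\{f>-\infty\}$ and $f(\alpha)=\log m\cdot\dim_HE(\alpha)$ on $L_\Phi$. Proposition \ref{LLN} also provides the measure.

As $\Delta$ is compact and convex, $f$ is concave and upper semi-continuous. Proposition \ref{pressure} says that $P(t)=\max_\alpha(f(\alpha)+\langle t,\alpha\rangle)$. So $f=P^*$ by the Fenchel--Moreau theorem.
\end{proof}

Together with Lemma \ref{H} (1), this proves Theorem \ref{general} (1).

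\section{Proof of Theorem \ref{general} (2): discontinuous spectra}

In this section $d\ge2$, and $\Gamma_0=\Gamma\cap\mathrm{SL}_d(\R)$ is dense in $\mathrm{SL}_d(\R)$. Its elements have rational entries, so the following result applies.

\begin{theorem}[{\cite[Theorem A]{BIS}}]\label{gap}
Let $\Gamma_0$ be a dense subgroup of $\mathrm{SL}_d(\R)$ whose elements have algebraic entries. Let $\Omega\subset\mathrm{SL}_d(\R)$ be compact with non-empty interior. There are a finite set $\Theta\subset\Gamma_0$ and $C>0$ such that, with respect to the Haar measure,
$$\|f\|_{L^2(\Omega)}\le C\sum_{\gamma\in\Theta}\|f(\gamma\,\cdot)-f\|_{L^2(\Omega)}$$
for every $f\in L^2(\mathrm{SL}_d(\R))$ with $\int_\Omega f=0$.
\end{theorem}

\subsection{Two phases cannot coexist}
Let the integer $\rho\ge1$ be the largest operator norm of the $M_i$ for $|\cdot|$. A site $v$ is a \emph{defect} of a colouring $c:\Z^d\to\{0,1\}$ if $c(M_iv+u)\ne c(v)$ for some $i$ and some $u\in B_\rho$.

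\begin{lemma}\label{rigid}
There is $C_0>0$ with the following property. Suppose that the defects of $c$ have upper density $\beta<1/(2C_0)$. Then one of the sets $\{c=0\}$ and $\{c=1\}$ has upper density at most $C_0\beta$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\{y\in\R^d:1/2\le|y|\le1\}$, and let $e_1,\cdots,e_d$ be the standard basis. The map $\sigma\mapsto\sigma e_1$ is a submersion of $\mathrm{SL}_d(\R)$ onto $\R^d\setminus\{0\}$. So we can choose $\Omega$ such that the image of its Haar measure has a bounded, compactly supported density which is bounded away from zero on $\mathcal A$.

Let $U\subset\R^d$ be measurable. Apply Theorem \ref{gap} to the function $\sigma\mapsto1_U(\sigma e_1)$ minus its mean on $\Omega$, cut off outside $\Omega\cup\Theta\Omega$. We get
$$\min\big(\mathrm{vol}(\mathcal A\cap U),\mathrm{vol}(\mathcal A\setminus U)\big)\le C_1\sum_{\gamma\in\Theta}\mathrm{vol}\{|y|\le R_1:1_U(\gamma y)\ne1_U(y)\}.$$
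Write each $\gamma$ as a word in the $M_i^{\pm1}$. By the triangle inequality and linear changes of variables, the right hand side is at most
\begin{equation}\label{cheeger}
C_2\,\mathrm{vol}\{|y|\le R_2:1_U(M_iy)\ne1_U(y)\text{ for some }i\}.
\end{equation}
The constants do not depend on $U$.

Now take $U=\{y:c(\lfloor ry\rfloor)=1\}$, where $r>0$ and the integer part is taken in each coordinate. If $\lfloor ry\rfloor=v$, then $\lfloor rM_iy\rfloor\in M_iv+B_\rho$. So $y$ can be counted in (\ref{cheeger}) only if $\lfloor ry\rfloor$ is a defect. Hence (\ref{cheeger}) is at most $C_2(2R_2)^d\beta+o(1)$ as $r\to\infty$.

Let $\theta(r)$ be the mean of $c(\lfloor\cdot\rfloor)$ on $r\mathcal A$. For a suitable $C_0$ we have shown that
$$\limsup_{r\to\infty}\min(\theta(r),1-\theta(r))\le C_0\beta<\frac12.$$
Since $\theta$ is continuous, either $\limsup\theta\le C_0\beta$ or $\limsup(1-\theta)\le C_0\beta$. It remains to decompose a cube into dyadic shells.
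\end{proof}

\subsection{The potential}
Fix an integer $J\ge1/\e$ and a number $\kappa>\max(2,2C_0)$. For $x\in\Sigma$, let $c_x(v)=1$ if $x_{v+je_1}=0$ for all $0\le j<J$, and let $c_x(v)=0$ otherwise. Let $b_x$ be the indicator function of the defects of $c_x$. Then
$$\Phi_v(x)=c_x(v)-\kappa\,b_x(v)$$
defines a locally constant potential.

If $x_v=1$ whenever $J$ divides the first coordinate of $v$, then $c_x=b_x=0$. Hence $\dim_HE(0)\ge1-1/J\ge1-\e$.

Let $\alpha>0$ and $x\in E(\alpha)$, and let $\beta$ be the upper density of the defects of $c_x$. Then $\{c_x=1\}$ has upper density $\alpha+\kappa\beta$. In particular $\beta\le1/\kappa$, so Lemma \ref{rigid} applies. As $\alpha+\kappa\beta>C_0\beta$, it is the set $\{c_x=0\}$ which has upper density at most $C_0\beta$. So the non-zero symbols of $x$ have upper density at most $\delta=C_0/\kappa$. By counting cylinders,
$$\dim_HE(\alpha)\le\delta-\delta\log_m\delta-(1-\delta)\log_m(1-\delta).$$
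This is at most $\e$ if $\kappa$ is large.

It remains to see that the level sets are non-empty. Consider the Bernoulli measure which gives probability $s$ to the symbol $0$ and equal probabilities to the other symbols. For $v$ outside a set of density zero, the points $M_iv$ given by distinct matrices are far apart. For these $v$, the expectation of $\Phi_v$ is a polynomial $\alpha(s)$ which does not depend on $v$.

Each $\Phi_v$ is independent of all but a bounded number of the others. So $A_n\Phi\to\alpha(s)$ almost surely. We have $\alpha(1)=1$. For $s=1/m$, the event $\{c_x(v)=1,\ c_x(v+e_1)=0\}$ shows that $\mathbb Eb_x(v)\ge\frac12\mathbb Ec_x(v)>0$. Thus $\alpha(1/m)<0$, and $L_\Phi\supset[\alpha(1/m),1]$. \qed

\section{Proofs of Theorems \ref{main} and \ref{central}}

\subsection{Proof of Theorem \ref{main}}
If (i) holds, then $\mathrm P\Gamma$ acts amenably on $\P^1(\R)$, by (A2) or (A1). So (ii) holds by Theorem \ref{general} (1).

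Assume (ii). The function $P^*$ is concave and upper semi-continuous, so its domain is convex. For $p=1$, such a function is continuous on its domain. This gives (iii) and (iv).

Now assume that (i) fails. Let $\mathfrak h\subset\mathfrak{sl}_2(\R)$ be the Lie algebra of the closure of $\mathrm P\Gamma$. It is non-zero, and $\mathrm P\Gamma$ normalizes it. The normalizer of a non-zero proper subalgebra preserves a point or a pair of points of $\P^1(\mathbb C)$, and so it is solvable. Hence $\mathfrak h=\mathfrak{sl}_2(\R)$, and the closure of $\mathrm P\Gamma$ contains the perfect group $\mathrm{PSL}_2(\R)$.

It follows that the closure of $[\Gamma,\Gamma]$ in $\mathrm{SL}_2(\R)$ projects onto $\mathrm{PSL}_2(\R)$. This closure has index at most two in a connected group, so it is all of $\mathrm{SL}_2(\R)$. By Theorem \ref{general} (2), (iii) fails.

Finally, take $\Phi_v(x)=(c_x(v),b_x(v))$ in the notation of Section 6. Constant configurations show that $(0,0)$ and $(1,0)$ lie in $L_\Phi$. By Lemma \ref{rigid}, $(1/2,0)$ does not. So (iv) fails. \qed

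\subsection{Proof of Theorem \ref{central}}
The case $d=1$ is contained in Theorem \ref{general} (1). The case $d=2$ follows from Theorem \ref{formalism} and Lemma \ref{H} (2).

Let $d\ge3$. Write $v^{(j)}$ for the coordinates of $v$, and let $U_{ij}v=v+v^{(j)}e_i$, $i\ne j$, be the elementary matrices. We now call $v$ a defect of $c$ if $c(U_{ij}v)\ne c(v)$ for some $i\ne j$. Recall that the primitive vectors, whose coordinates have no common factor, have density $1/\zeta(d)>0.83$.

We use the following form of the theorems of Selberg (for $d=3$) and Kazhdan (for $d>3$); see \cite[Chapters 3 and 4]{Lu}. The Schreier graphs of the transitive actions of the groups $\mathrm{SL}_{d-1}(\Z/z\Z)$, $z\ge1$, with respect to the elementary matrices, form a family of expanders.

\begin{lemma}\label{prim}
For every $\e>0$ there is $\delta>0$ with the following property. If the defects of $c$ have upper density at most $\delta$, then for all large $n$ the colouring $c$ is constant on the primitive vectors of $B_n$, with at most $\e\#B_n$ exceptions.
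\end{lemma}

\begin{proof}
It suffices to consider a sequence $n\to\infty$ and colourings $c=c_n$ with $o(n^d)$ defects in $B_{2n}$, and to show that $o(n^d)$ exceptions are enough.

For $0<|z|\le n$, let $\beta_z$ be the number of defects in $B_{2n}$ with $v^{(d)}=z$. Let $Q_z$ be the set of primitive vectors with $v^{(d)}=z$ and all other coordinates in $[0,|z|)$. Let $a(z)$ be a majority colour on $Q_z$.

Reduction modulo $z$ identifies $Q_z$ with one orbit of $\mathrm{SL}_{d-1}(\Z/z\Z)$. An edge of its Schreier graph is realized inside $B_{2n}$ by one step $U_{ij}$ with $i,j<d$, followed by at most one step $U_{id}^{\pm1}$. Each point lies on a bounded number of these paths. By expansion, $c=a(z)$ on $Q_z$ with $O(\beta_z)$ exceptions.

Suppose that $|z|\ge\eta n$, where $0<\eta<1$. A residue class modulo $z$ has at most $(3/\eta)^{d-1}$ points in $B_n\cap\{v^{(d)}=z\}$, and they are connected by steps $U_{id}^{\pm1}$. So $c$ is constant on them unless one of them is a defect. We sum over $z$ and then let $\eta\to0$. This shows that $c(v)=a(v^{(d)})$ for all but $o(n^d)$ primitive $v\in B_n$. In the same way, $c(v)=a'(v^{(1)})$ with $o(n^d)$ exceptions, for some function $a'$.

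Fix $D\ge1$. Let $y,z\in[-n,n]$ be non-zero integers with $\gcd(y,z)\le D$. For large $n$, at least $n^{d-2}/D$ primitive $v\in B_n$ satisfy $v^{(1)}=y$ and $v^{(d)}=z$: it is enough to take $v^{(2)}\equiv1$ modulo $\gcd(y,z)$. There are $O(n^2/D)+O(n)$ other pairs $(y,z)$.

As $D$ is arbitrary, $a'(y)=a(z)$ for all but $o(n^2)$ pairs. Hence $a$ is constant outside a set of $o(n)$ values of $z$, and the lemma follows.
\end{proof}

Take the matrices $\pm I$ and $\pm U_{ij}$. Let $c_x(v)=1$ if $x_v=x_{-v}=0$, and let $c_x(v)=0$ otherwise. Let $b_x$ be the indicator function of the defects of $c_x$. With $\e$ small and $\delta$ given by Lemma \ref{prim}, consider the central potential
$$\Phi_v(x)=c_x(v)-b_x(v)/\delta.$$
Bernoulli measures with $0\le s\le1$ show, as in Section 6, that $L_\Phi\supset[0,1]$. If $x_v=1$ whenever $v^{(1)}\ge0$, then $x\in E(0)$. So $\dim_HE(0)\ge1/2$, and concavity would give $\dim_HE(1/2)\ge1/4$.

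Let $x\in E(1/2)$. The defects of $c_x$ have upper density at most $\delta/2$, and $\{c_x=1\}$ has lower density at least $1/2>0.17+\e$. So for large $n$ the constant in Lemma \ref{prim} is $1$. Thus $x$ vanishes at all but $\e\#B_n$ primitive sites of $B_n$. By counting cylinders, $\dim_HE(1/2)\le1/5$ if $\e$ is small enough. The spectrum is therefore not concave. \qed

\section{Examples}

\begin{example}
Suppose that the $M_i$ commute. This includes $d=1$, diagonal matrices, and all double averages $(\ell=2)$.
\end{example}

Here $\Gamma$ is abelian. By Theorem \ref{general} (1), the formalism holds for every potential in every dimension.

\begin{example}
Suppose that $M_i\in\mathrm{GL}_d(\Z)$ for all $i$.
\end{example}

For $d=2$ the formalism always holds, since $\mathrm P\Gamma$ is discrete. Theorem \ref{central} shows that discreteness is not enough when $d\ge3$.

\begin{example}
Let $d=2$, $\ell=3$, $M_2=\left(\begin{smallmatrix}b&a\\0&b\end{smallmatrix}\right)$ and $M_3=\left(\begin{smallmatrix}b&0\\a&b\end{smallmatrix}\right)$, where $a,b\ge1$ are integers.
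\end{example}

Put $s=a/b$. The group $\mathrm P\Gamma$ is generated by two parabolic elements with different fixed points, so it is not solvable. For $s\ge2$ it is discrete by the ping-pong argument, and for $s=1$ it is $\mathrm{PSL}_2(\Z)$.

In the remaining cases, $M_2M_3^{-1}$ has determinant $1$, and its trace $2-s^2$ is a non-integral rational number in $(-2,2)$. It is therefore elliptic of infinite order, and $\mathrm P\Gamma$ is not discrete. So discontinuous spectra occur exactly when $a<2b$ and $a\ne b$. Even then, every central potential satisfies the formalism.

\section{Remarks and Problems}

\emph{The dense case.} Lemma \ref{easy} bounds the spectrum from above for all matrices, by the Legendre transform of the lower limit of $\log Z_N/\log N$. When $\mathrm P\Gamma$ is neither discrete nor solvable and $d=2$, Theorem \ref{main} shows that no Legendre formula can give all the spectra. We have no substitute for it, and we do not know whether the limit defining $P$ always exists.

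\emph{Higher dimensions.} For $d\ge3$ the two hypotheses of Theorem \ref{general} are not complementary. A classification would have to cover dense groups of rational rotations and Zariski dense subgroups of infinite index in $\mathrm{SL}_d(\Z)$. We leave it open.

\emph{Subshifts.} We have worked only with the full shift. It would be interesting to know for which $\Z^2$-subshifts of finite type Theorem \ref{main} remains true.

\end{document}
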